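\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\vp}{\varphi}
\newcommand{\Iar}{\mathbb{I}_{\mathrm{arith}}}
\newcommand{\hC}{\widehat{C}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fil}{Fil}
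\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title[The reciprocity conjecture at non-ordinary primes]{The reciprocity conjecture for Kolyvagin determinants at non-ordinary primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"uy\"ukboduk and Lei deduced one containment in Perrin-Riou's main conjecture, and in the signed main conjectures, from a reciprocity conjecture that predicts a bounded zeta element in an exterior power of Iwasawa cohomology. Working with $p$ inverted, we show that the existence of this element is equivalent to a single divisibility between unbounded power series. We also deduce it from an unbounded Euler system of rank one with a scalar reciprocity law, assuming neither the weak Leopoldt conjecture nor anything about the residual representation. We then construct the element for Rankin--Selberg convolutions of two newforms, both of which may be non-ordinary. This makes the containments unconditional in rank two for these motives, which include twists of supersingular elliptic curves by odd two-dimensional Artin representations.
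\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is an odd prime and $F$ is a number field in which $p$ does not ramify. We consider a motive $\cM$ over $F$ whose $p$-adic realization $V$ is crystalline above $p$. For Hodge--Tate weights $0$ and $1$, B\"uy\"ukboduk and Lei \cite{BL} attached signed Selmer groups to $V$, extending the work of Kobayashi, Pollack and Sprung \cite{Kob,Pol,Spr}. Their main result \cite[Theorem 1.5]{BL} is one containment in Perrin-Riou's main conjecture \cite{PR95} and in each signed main conjecture. It is conditional on a reciprocity conjecture \cite[Conjecture 3.11]{BL}. That conjecture asks for a \emph{Kolyvagin determinant}, in the $d$-th exterior power of global Iwasawa cohomology, whose dual exponentials are $L$-values. Our aim is to construct such elements.

The example to keep in mind is a supersingular elliptic curve over $\QQ$ twisted by an odd two-dimensional Artin representation, for which $d=2$. For a single modular form one has $d=1$ and Kato's zeta element \cite{Kato} is available; there the full main conjecture is now known in many non-ordinary cases \cite{CLW}. In our example geometry supplies only an Euler system of rank one, and its classes have unbounded denominators along the cyclotomic tower. To pass from such classes to a bounded element of rank $d$, we
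\begin{itemize}
\item show that the eigencomponents of Perrin-Riou's regulator never grow more slowly than their slopes predict;
\item prove an Euler system divisibility for unbounded classes;
\item apply both results to the Beilinson--Flach classes of Loeffler and Zerbes.
\end{itemize}

\subsection{Setup and notation}
The coefficient field of $V$ is a finite extension $E/\Qp$, which we enlarge when convenient. It has integers $\cO$ and uniformizer $\varpi$. We fix a $G_F$-stable lattice $T\subset V$, and embeddings of $\overline\QQ$ in $\mathbb C$ and $\overline\QQ_p$. The $E$-vector space $D=\bigoplus_{\fp\mid p}\mathbb D_{\rm cris}(F_\fp,V)$ has dimension $g=[F:\QQ]\dim V$. We always assume:
\begin{itemize}
\item[(H.$\vp$)] The Hodge--Tate weights of $V$ are non-negative, and no eigenvalue of $\vp$ on $D$ is an integral power of $p$.
\end{itemize}
The local setting of \cite{BL} is the special case in which moreover:
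\begin{itemize}
\item[(H.W.)] The Hodge--Tate weights are $0$ and $1$, and the slopes of $\vp$ lie in $(-1,0]$.
\end{itemize}

\subsubsection{Iwasawa algebras}
Write $G_\infty=\Gal(F(\mu_{p^\infty})/F)=\Delta\times\overline{\langle\gamma\rangle}$, and let $\chi$ be the cyclotomic character. We fix a character $\eta$ of $\Delta$ and work on the $\eta$-component only. That component of $\cO[[G_\infty]]$ is $\Lambda_\cO=\cO[[X]]$, where $X=\gamma-1$. We put $\Lambda=\Lambda_\cO[1/p]$, which is a principal ideal domain. Let $\cH\supset\Lambda$ be the ring of analytic functions over $E$ on the open unit disc. The points of this disc are the characters of $G_\infty$ extending $\eta$.

Let $\|\cdot\|_n$ be the supremum norm on the closed disc of radius $\rho_n=p^{-1/(p^n(p-1))}$. These norms are multiplicative. An element $f\in\cH$ is $O(\log^h)$ if $\|f\|_n=O(p^{nh})$, and it lies in $\Lambda$ exactly when $\|f\|_n$ is bounded.

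\subsubsection{Kolyvagin determinants}
Let $S$ be a finite set of places containing those above $p\infty$ and those where $V$ ramifies. Let $\TT=T\otimes\Lambda_\cO$, with $G_F$ acting on $\Lambda_\cO$ by the inverse of the tautological character. Put
\begin{gather*}
\bH^1=H^1(G_{F,S},\TT)[1/p],\qquad \bH^1_p=\bigoplus_{\fp\mid p}H^1(F_\fp,\TT)[1/p],\\
\fX=\ker\Big(H^2(G_{F,S},\TT)\to\bigoplus_{v\in S}H^2(F_v,\TT)\Big)[1/p].
\end{gather*}
These modules do not depend on $S$, and $\fX$ is the dual fine Selmer group. By (H.$\vp$), neither $V$ nor $V^*(1)$ has invariants over $F_\fp(\mu_{p^\infty})$. Hence $\bH^1$ is free, and $\bH^1_p$ is free of rank $g$.

Let $d$ be the dimension of the $(-1)$-eigenspace of complex conjugation on $\mathrm{Ind}_{F/\QQ}V(\eta^{-1})$; we assume $d\ge1$. For even $\eta$ this is the number $g_-$ of \cite{BL}. The weak Leopoldt conjecture says that $\fX$ is torsion, or equivalently that $\bH^1$ has rank $d$. With the convention that a non-torsion module has characteristic ideal $0$, set
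\[
\fK=\Char(\fX)\cdot{\textstyle\bigwedge^d}\bH^1 .
\]
Whenever the module of Kolyvagin determinants of \cite{BL} is defined, it becomes $\fK$ on inverting $p$ (Remark \ref{rem:K}).

Call an integer $j\ge0$ \emph{critical} if $\dim\Fil^{-j}D=d$. For such $j$, fix a basis $\omega_j$ of $\bigwedge^d\Fil^{-j}D$ and a period $\Omega_j$ making the quotients below algebraic. The statement we study is the following.
\begin{itemize}
\item[(Rec)] There is $\fc\in\fK$ such that, for all critical $j$ and all finite order characters $\theta$ of $G_\infty$ with $\chi^j\theta|_\Delta=\eta$,
\[
\big({\textstyle\bigwedge^d}\exp^*_{j,\theta}\big)(\fc)=\frac{L_{\{p\}}(\cM,\theta^{-1},1+j)}{\Omega_j}\,\omega_j .
\]
\end{itemize}
The map $\exp^*_{j,\theta}$ is recalled in \S\ref{ss:reg}. The $L$-function has its Euler factors at $p$ removed, and is normalized to be that of $A$ when $V$ is the Tate module of an abelian variety $A$. Under (H.W.) only $j=0$ occurs, and (Rec) is the existence assertion of \cite[Conjecture 3.11]{BL} written without coordinates. That conjecture also asserts uniqueness and non-vanishing, which we do not include. Of course $\fc\ne0$ as soon as one of the $L$-values is non-zero.

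\subsection{Statements of the results}
Let $\cL:\bH^1_p\to\cH\otimes D$ be Perrin-Riou's regulator. For a $\vp$-stable subspace $N\subset D$ of codimension $s$, choose a basis $\nu_1,\dots,\nu_s$ of $(D/N)^*$ and put
\[
\cL_N(z_1\wedge\dots\wedge z_s)=\det\big(\nu_a\cL(z_b)\big)\in\cH,\qquad h_N=-v_p\big(\det(\vp\mid D/N)\big).
\]
We apply these maps to global classes through localization.

\begin{theorem}[Theorem \ref{thm:growth} below]\label{thm:A}
Assume either \textup{(H.W.)} or $s\le1$. If $z\in\bigwedge^s\bH^1_p$ and $\cL_N(z)\neq0$, then there is $C>0$ with $\|\cL_N(z)\|_n\ge Cp^{nh_N}$ for all $n$.
\end{theorem}

A \emph{refinement} is a $\vp$-stable subspace $N$ of codimension $d$ that is complementary to $\Fil^{-j}D$ for all critical $j$. An \emph{$N$-refined $p$-adic $L$-function} is an element of $\cH$ with the corresponding interpolation property (Definition \ref{def:refined}). For an elliptic curve over $\QQ$, the two classical unbounded $p$-adic $L$-functions are examples.

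\begin{theorem}[Theorem \ref{thm:one} below]\label{thm:B}
Assume \textup{(H.W.)} and let $N$ be a refinement. Then \textup{(Rec)} holds if and only if the ideal $\cH\cdot\cL_N(\fK)$ contains an $N$-refined $p$-adic $L$-function that is $O(\log^{h_N})$.
\end{theorem}

In the next result the hypotheses (H.Leop), (H.nA) and (H1)--(H4) of \cite{BL} are replaced by the following condition in characteristic zero.
\begin{itemize}
\item[(H.Im)] (i) $V$ is absolutely irreducible, and $G_{F(\mu_{p^\infty})}$ has infinite image in $\mathrm{GL}(V)$. (ii) Some element of the closed commutator subgroup of $G_{F(\mu_{p^\infty})}$ acts on $V$ without the eigenvalue $1$. (iii) No twist of $V$ by a character of $G_\infty$ carries a non-zero equivariant symmetric pairing with values in $\overline\QQ_p(1)$.
\end{itemize}
If $N$ has codimension $d-1$, contraction with $\cL_N$ gives a map
\[
\iota_N:{\textstyle\bigwedge^d}\bH^1\to\cH\otimes_\Lambda\bH^1,\qquad z_1\wedge\dots\wedge z_d\mapsto\sum_i(-1)^{d-i}\cL_N\Big(\bigwedge_{a\ne i}z_a\Big)z_i .
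\]

\begin{theorem}[Theorem \ref{thm:ES} below]\label{thm:C}
Assume \textup{(H.Im)}, and either \textup{(H.W.)} or $d\le2$. Let $N=\bigoplus_\fp N_\fp$ be $\vp$-stable of codimension $d-1$, with $N+\Fil^0D=D$. Let $(c_K)$ be a tempered Euler system for $N$ \textup{(Definition \ref{def:ES})} with $c_F\neq0$. Then the weak Leopoldt conjecture holds, and $c_F=\iota_N(\fc)$ for a unique $\fc\in\fK$.

If moreover $N$ contains a refinement $N'$, and the image of $\cL(c_F)$ in $\cH\otimes N/N'$ is an $N'$-refined $p$-adic $L$-function, then $\fc$ satisfies \textup{(Rec)}.
\end{theorem}

Our main theorem has no conjectural hypothesis. Let $f_1,f_2$ be cuspidal newforms of weights $k_1>k_2\ge1$, characters $\varepsilon_1,\varepsilon_2$ and coprime levels, where $f_1$ is not of CM type. Let $p\ge5$ be prime to the levels, and let $\alpha_i,\beta_i$ be the roots of the Hecke polynomial of $f_i$ at $p$. We assume:
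\begin{itemize}
\item[(R1)] $\alpha_i\ne\beta_i$ for $i=1,2$. If $k_2=1$, the Artin representation of $f_2$ is not induced from a real quadratic field in which $p$ splits.
\item[(R2)] None of $\alpha_1\alpha_2,\alpha_1\beta_2,\beta_1\alpha_2,\beta_1\beta_2$ is an integral power of $p$. Either $\varepsilon_1\varepsilon_2\ne1$ or $\eta^2\ne\chi^{k_1+k_2-2}|_\Delta$.
\end{itemize}
Condition (R2) is automatic when $k_1-k_2$ is odd.

\begin{theorem}[\S\ref{ss:RS} below]\label{thm:D}
The statement \textup{(Rec)} holds for the Rankin--Selberg motive $\cM$ of $f_1$ and $f_2$, with $d=2$ and $\Omega_j=\pm(2\pi)^{2j}\pi^{3-k_2}\langle f_1,f_1\rangle$. Consequently Perrin-Riou's $p$-adic $L$-function $L_p(\cM)\in\cH\otimes\bigwedge^2D$ and the signed $p$-adic $L$-functions $L_{\Col}(\cM)\in\Lambda$ exist, and
\[
L_p(\cM)\in\Iar,\qquad L_{\Col}(\cM)\in\Char(\fX_{\Col})
\]
for every choice $\Col$ of signed Coleman maps.
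\end{theorem}

The objects in the last display are defined in \S\ref{ss:MC}. Here is a case that lies within the framework of \cite{BL}.

\begin{corollary}
Let $\mathcal E/\QQ$ be a non-CM elliptic curve with good supersingular reduction at $p\ge5$. Let $L$ be a complex cubic field whose discriminant is prime to $p$ and to the conductor of $\mathcal E$, and in which $p$ does not split completely. Then the conclusions of Theorem \ref{thm:D} hold, for every $\eta$, for the abelian surface $\ker(\mathrm{Res}_{L/\QQ}\mathcal E\to\mathcal E)$.
\end{corollary}

Indeed, take $f_2$ to be the weight one form attached to $L$. Its representation is induced only from an imaginary quadratic field, and Frobenius at $p$ has order $2$ or $3$ in $S_3$, hence distinct eigenvalues.

\begin{remark}
A rank-two class underlying the Beilinson--Flach elements was predicted in \cite{LLZ14}. The closest earlier result is that of B\"uy\"ukboduk, Lei, Loeffler and Venkat \cite{BLLV}. Under a non-vanishing hypothesis they construct such a class with coefficients in the fraction field of $\cH$. They obtain a signed containment conditionally on a factorization conjecture and on big image hypotheses. Containments for particular signs are proved in \cite{BL21} when $f_2$ has CM by a field in which $p$ splits, and \cite{BL19} treats symmetric squares with $a_p=0$. The higher rank divisibilities of \cite{Xu} take a bounded Euler system of rank $d$ as input.

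Our Euler system argument uses auxiliary primes with invertible Euler factors, and makes their Bockstein maps generic by means of commutators. We take this idea from Xu \cite{Xu}, who applies it at the prime $(\varpi)$ of $\Lambda_\cO$ and attributes it to work of OpenAI and of Fan and Wan. We apply it at the primes of residue characteristic zero, using ultrafilters as in \cite{Swe}. Theorem \ref{thm:A} sharpens, in algebraic form, the unboundedness of supersingular $p$-adic $L$-functions observed in \cite{Pol}.
\end{remark}

\begin{remark}
We do not prove the opposite containment, nor (Rec) for a general motive. All our statements have $p$ inverted. The normalization of the period is left open in \cite{BL}, and rescaling it by a power of $p$ turns our containments into integral ones. We do not determine that power.
\end{remark}

\section{Growth of Perrin-Riou's regulator}

\subsection{The regulator map}\label{ss:reg}
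By (H.$\vp$), the fibre of $\bH^1_p$ at a point $\kappa$ is $\bigoplus_\fp H^1(F_\fp,V(\kappa^{-1}))$. Let $j\ge0$, let $\theta$ have conductor $p^n$, and suppose $\chi^j\theta|_\Delta=\eta$. For $z\in\bH^1_p$ with image $z_{j,n}$ in $\bigoplus_\fp H^1(F_\fp(\mu_{p^n}),V(-j))$, put
\[
\exp^*_{j,\theta}(z)=\sum_{\sigma\in\Gal(F(\mu_{p^n})/F)}\theta^{-1}(\sigma)\exp^*(z_{j,n}^\sigma)\in\overline\QQ_p\otimes_E\Fil^{-j}D .
\]
Let $\ell_j=\log(1+X)/\log\chi(\gamma)-j$, and let $\tau$ denote the Gauss sum. We use two known properties of $\cL$, due to Perrin-Riou and Colmez \cite{PR94,Colmez}; see also \cite[\S4]{LLZ11} and \cite[Appendix B]{LZ14}.
\begin{itemize}
\item[(L1)] Up to a unit, $\det\cL$ is a product of powers of the $\ell_j$ with $j\ge0$.
\item[(L2)] One has $\cL(z)(\chi^j\theta)=\Psi_{j,\theta}\exp^*_{j,\theta}(z)$, where
\[
\Psi_{j,\theta}=\begin{cases}j!\,(1-p^j\vp)(1-p^{-1-j}\vp^{-1})^{-1}&\text{if }n=0,\\ j!\,p^{n(1+j)}\tau(\theta^{-1})^{-1}\vp^n&\text{if }n\ge1.\end{cases}
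\]
\end{itemize}
The operator $\Psi_{j,\theta}$ is invertible and preserves every $\vp$-stable subspace.

\begin{defn}\label{def:refined}
Let $N$ be a refinement. An \emph{$N$-refined $p$-adic $L$-function} is an element $L\in\cH$ such that, for all $(j,\theta)$ occurring in (Rec),
\[
L(\chi^j\theta)=\det(\Psi_{j,\theta}\mid D/N)\cdot(\nu_1\wedge\dots\wedge\nu_d)(\omega_j)\cdot\frac{L_{\{p\}}(\cM,\theta^{-1},1+j)}{\Omega_j}.
\]
\end{defn}

The first two factors are non-zero, so taking determinants in (L2) gives:

\begin{lemma}\label{lem:refined}
An element $\fc\in\fK$ satisfies \textup{(Rec)} if and only if $\cL_N(\fc)$ is an $N$-refined $p$-adic $L$-function.\qed
\end{lemma}

\begin{lemma}\label{lem:surj}
If $N$ is $\vp$-stable and $N+\Fil^0D=D$, then the map $\cH\otimes_\Lambda\bH^1_p\to\cH\otimes D/N$ induced by $\cL$ is surjective on the fibre at every point.
\end{lemma}
\begin{proof}
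By (L1) we need only consider points $\chi^j\theta$ with $j\ge0$. By (H.$\vp$) the Bloch--Kato exponential of $V^*(1+j)$ is injective on the tangent space. Hence the values of $\exp^*_{j,\theta}$ span $\Fil^{-j}D$, which contains $\Fil^0D$ and so surjects onto $D/N$. Now apply (L2).
\end{proof}

\subsection{Solutions of Frobenius equations}
Let $\phi$ be the $E$-linear endomorphism of $\cH$ given by $X\mapsto(1+X)^p-1$. The elements $X^a$, $0\le a<p^n$, form a basis of $\cH$ over $\phi^n(\cH)$, and of $\Lambda_\cO$ over $\phi^n(\Lambda_\cO)$. Since $\|\phi^n(X)-X^{p^n}\|_n<\rho_0=\|X^{p^n}\|_n$, the products $X^a\phi^n(X)^b$ have distinct dominant monomials. Therefore
\begin{equation}\label{eq:norm}
\Big\|\sum_{a<p^n}X^a\phi^n(f_a)\Big\|_n=\max_a\rho_n^a\|f_a\|_0\ \ge\ \rho_0\max_a\|f_a\|_0 .
\end{equation}

\begin{proposition}\label{prop:frob}
Let $Q$ be a square matrix over $\Lambda_\cO$ with $\det Q\notin\varpi\Lambda_\cO$. Let $\alpha\in E^\times$, and let $m$ be a row vector over $\cH$ with $\phi(m)Q=\alpha m$. If $y$ is a column vector over $\Lambda$ and $f=my\ne0$, then $|\alpha|^n\|f\|_n$ is bounded above and below by positive constants.
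\end{proposition}
\begin{proof}
We first reduce to the case in which the entries of $m$ are linearly independent over $\Lambda_\cO$. Let $P\subset\cH$ be their $\Lambda_\cO$-span. Then $\alpha P\subset\Lambda_\cO\phi(P)$. The quotient is killed by $\det Q$, so it is finitely generated over $\cO$. The reflexive hull $P'\subset P[1/p]$ of $P$ is free and contains $P$ with finite index. By the statement about bases above, $\Lambda_\cO\phi(P')\cong\phi^*P'$. This module is therefore free, and it is the reflexive hull of $\Lambda_\cO\phi(P)$. It follows that $\alpha P'\subset\Lambda_\cO\phi(P')$, again with quotient finitely generated over $\cO$. A basis $m'$ of $P'$ thus satisfies $\phi(m')Q'=\alpha m'$ with $Q'$ integral and $\det Q'\notin\varpi\Lambda_\cO$. We replace $(m,Q)$ by $(m',Q')$.

Scale $y$ to be integral and non-zero modulo $\varpi$. Put $y_n=\phi^{n-1}(Q)\cdots\phi(Q)Q\,y$ and write $y_n=\sum_{a<p^n}X^a\phi^n(y_{n,a})$ with integral vectors $y_{n,a}$. Then
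\begin{equation}\label{eq:expand}
\alpha^nf=\phi^n(m)\,y_n=\sum_{a<p^n}X^a\phi^n(m\,y_{n,a}),
\end{equation}
and \eqref{eq:norm} gives the upper bound.

Let $\ord$ denote the least $X$-adic valuation of the entries modulo $\varpi$, and put $e=\ord y+\ord\det Q$. Multiplying $y_n$ by the adjugate of $\phi^{n-1}(Q)\cdots Q$ shows that
\[
\ord y_n\le\ord y+(1+p+\dots+p^{n-1})\ord\det Q\le ep^n .
\]
So for every $n$ there is an $a$ with $\ord y_{n,a}\le e$. The integral vectors $z$ with $\ord z\le e$ form a compact set for the $(\varpi,X)$-adic topology. On this set $z\mapsto\|mz\|_0$ is continuous, and it is positive because the entries of $m$ are independent. It therefore has a positive minimum. The lower bound follows from \eqref{eq:norm} and \eqref{eq:expand}.
\end{proof}

\subsection{Exact order of growth}

\begin{theorem}\label{thm:growth}
Let $N\subset D$ be $\vp$-stable of codimension $s$, and let $z\in\bigwedge^s\bH^1_p$ satisfy $\cL_N(z)\ne0$. If \textup{(H.W.)} holds or $s\le1$, then $p^{-nh_N}\|\cL_N(z)\|_n$ is bounded below by a positive constant. Under \textup{(H.W.)} it is also bounded above.
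\end{theorem}
\begin{proof}
The case $s=0$ is trivial. Put $\alpha=\det(\vp\mid D/N)^{-1}$, so that $v_p(\alpha)=h_N$.

Assume (H.W.). We apply \cite[Definition 2.4, Proposition 2.5 and Corollary 2.14]{BL} to $T$, viewed as a $\ZZ_p$-module, at each $\fp$. In a suitable $\Qp$-basis of $D$ this gives $\cL=M_T\cdot\Col_T$, where $\Col_T$ has bounded coordinates and
\[
M_T=\lim_nC_\vp^{\,n+1}C_n\cdots C_1 .
\]
Here $C_\vp$ is the matrix of $\vp$ and $C_n=\phi^{n-1}(C_1)$. The matrix $C_1$ is integral, and its determinant is a unit times a power of $\phi(X)/X$. In particular $M_T=C_\vp\,\phi(M_T)\,C_1$.

Let $\nu$ be the row vector of $\nu_1\wedge\dots\wedge\nu_s$. Then $\nu\cdot\bigwedge^sC_\vp=\alpha^{-1}\nu$, so $m=\nu\cdot\bigwedge^sM_T$ satisfies $\phi(m)\cdot\bigwedge^sC_1=\alpha m$. Since $\cL_N(z)=my$ for a vector $y$ over $\Lambda$, Proposition \ref{prop:frob} gives both bounds.

Now let $s=1$, with arbitrary weights. By induction from $F_\fp$ we may regard $V$ as a crystalline representation of $G_{\Qp}$. We recall the description of $\cL$ by the Wach module $\mathbb N(T)$ \cite{Ber03,Ber04}, \cite[\S\S2--3]{LLZ11}. This is a free $\cO[[\pi]]$-submodule of $\cH_\pi\otimes D$, where $\cH_\pi$ is a copy of $\cH$ in the variable $\pi$. One has $\mathbb N(T)\subset\vp^*\mathbb N(T)$, with quotient killed by a power of $\phi(\pi)/\pi$. The class $z$ corresponds to some $x\in\mathbb N(T)^{\psi=1}[1/p]$, and
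\[
\cL(z)\cdot(1+\pi)=(1-\vp)x\in\vp^*\mathbb N(T)[1/p].
\]
Let $U$ be the matrix expressing a basis of $\mathbb N(T)$ in a basis of $D$. Then $U=C_\vp\phi(U)Q$, with $Q$ as in Proposition \ref{prop:frob}. The row vector $m=\nu_1\phi(U)$ satisfies $\phi(m)\phi(Q)=\alpha m$, and $\cL_N(z)\cdot(1+\pi)=my$ with $y$ bounded. This function of $\pi$ is non-zero, so Proposition \ref{prop:frob} gives the required lower bound for its norms.

It remains to compare the norms in the two variables. The group $G_\infty$ acts isometrically on $(\cH_\pi,\|\cdot\|_n)$. The element $\gamma^{p^n}\pi-\pi$ is divisible by $\phi^{n+1}(\pi)$, which has norm $\rho_0^p$. Hence $\gamma^{p^n}-1$ has operator norm at most $\rho_0^p/\rho_n\le1/p$. The same bound holds for $(\gamma-1)^{p^n}$, which is congruent to it modulo $p$. So $(\gamma-1)^b$ has operator norm at most $\rho_0^{\lfloor b/p^n\rfloor}\le\rho_0^{-1}\rho_n^b$. We conclude that $\|\cL_N(z)\cdot(1+\pi)\|_n\le\rho_0^{-1}\|\cL_N(z)\|_n$.
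\end{proof}

Since the norms are multiplicative, we obtain:

\begin{corollary}\label{cor:bounded}
Under the hypotheses of Theorem \ref{thm:A}, if $u\in\cH$ and $u\,\cL_N(z)$ is $O(\log^{h_N})$, then $u\in\Lambda$.\qed
\end{corollary}

\section{The reciprocity conjecture}

\subsection{Main conjectures}\label{ss:MC}
Perrin-Riou's module of $p$-adic $L$-functions is $\Iar=(\bigwedge^d\cL)(\fK)$. In \cite[Definition 3.8]{BL} it is written with $H^2(G_{F,S},\TT)$ in place of $\fX$. That version corresponds to removing the Euler factors at all of $S$, whereas $\fX$ is the module that matches $L_{\{p\}}$.

Let $\Col:\bH^1_p\to\Lambda^d$ be any $\Lambda$-linear map with torsion cokernel. This covers the maps $\Col_T^{\underline I}$ of \cite{BL} for all bases and all $\underline I$, and those of \cite{LLZ11} in higher weight. Consider the Selmer group of the Cartier dual of $\TT$ whose condition at $p$ is the orthogonal complement of $\ker\Col$, as in \cite[Definition 3.26]{BL}. Let $\fX_{\Col}$ be its Pontryagin dual with $p$ inverted.

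If $\fc$ satisfies (Rec), put $L_p(\cM)=(\bigwedge^d\cL)(\fc)$ and $L_{\Col}(\cM)=(\bigwedge^d\Col)(\fc)$. By (L2), $L_p(\cM)$ has Perrin-Riou's interpolation property. The next statement is the formal part of \cite[Theorems 1.4 and 1.5]{BL}.

\begin{proposition}\label{prop:MC}
If \textup{(Rec)} holds, then $L_p(\cM)\in\Iar$ and
\[
L_{\Col}(\cM)\in\Char(\fX_{\Col})\Char(\coker\Col).
\]
If $L_{\Col}(\cM)\ne0$, then it generates this ideal if and only if $L_p(\cM)$ generates $\Iar$.
\end{proposition}
\begin{proof}
We may assume $\fc\ne0$, so that $\bH^1$ has rank $d$. Write $\Lambda\fc=u\fK$ with $u\in\Lambda$. Then $\Lambda L_p(\cM)=u\Iar$. The Poitou--Tate sequence
\[
\bH^1\to\bH^1_p/\ker\Col\to\fX_{\Col}\to\fX\to0
\]
gives $\Lambda L_{\Col}(\cM)=u\Char(\fX_{\Col})\Char(\coker\Col)$. If this ideal is non-zero, so is $\Iar$, by (L1). Each equality then says that $u$ is a unit.
\end{proof}

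\begin{remark}\label{rem:K}
In \cite[Appendix C]{BL} one fixes a surjection $\bH^1_p\to\Lambda^{d-1}$ built from Coleman maps. Let $H$ and $Y$ be the kernel and cokernel of its restriction to $\bH^1$. A Kolyvagin determinant is an element of $\bigwedge^d\bH^1$ whose contraction is the leading term of a Kolyvagin system. By \cite[Theorem C.4(iii)]{BL} and Poitou--Tate duality, these leading terms span $\Char(\fX)\Char(Y)H$. By Lemma \ref{lem:smith}, contraction maps $\bigwedge^d\bH^1$ isomorphically onto $\Char(Y)H$. So the Kolyvagin determinants span $\fK$.
\end{remark}

\subsection{A criterion involving one refinement}

\begin{theorem}\label{thm:one}
Theorem \ref{thm:B} holds.
\end{theorem}
\begin{proof}
If $\fc$ satisfies (Rec), then $\cL_N(\fc)$ has the required properties, by Lemma \ref{lem:refined} and the upper bound in Theorem \ref{thm:growth}. Conversely, let $y$ generate $\fK$, and let $L=u\,\cL_N(y)$, with $u\in\cH$, be an $N$-refined $p$-adic $L$-function that is $O(\log^{h_N})$. If $L=0$ we may take $u=0$. Otherwise $u\in\Lambda$ by Corollary \ref{cor:bounded}. In both cases $\fc=uy$ lies in $\fK$, and it satisfies (Rec) by Lemma \ref{lem:refined}.
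\end{proof}

\subsection{Tempered Euler systems}
Let $K$ range over the finite abelian $p$-extensions of $F$ in which every place of $S$ splits completely. Let $S_K$ be the union of $S$ with the primes ramified in $K/F$, and put $\bH^1(K)=H^1(G_{K,S_K},\TT)[1/p]$.

\begin{defn}\label{def:ES}
Let $N=\bigoplus_\fp N_\fp$ be $\vp$-stable of codimension $d-1$. A \emph{tempered Euler system for $N$} is a family $c_K\in\cH\otimes_\Lambda\bH^1(K)$, for some $S$, with the following properties.
\begin{itemize}
\item[(ES1)] One has $\mathrm{cor}_{K/F}c_K=u_K\prod_{\fq\in S_K\setminus S}P_\fq\cdot c_F$. Here $u_K\in\Lambda_\cO^\times$, and $P_\fq\in\Lambda_\cO$ is congruent to $\det(1-\Fr_\fq\mid T)$ modulo the ideal $(\mathrm N\fq-1,[\Fr_\fq]-1)$.
\item[(ES2)] At each place of $K$ above $\fp\mid p$, the regulator maps the localization of $c_K$ into $\cH\otimes N_\fp$.
\item[(ES3)] Let $A$ be a quotient of $\Lambda$ of finite dimension over $E$, and let $A_0$ be the image of $\Lambda_\cO$. There is an integer $b$, independent of $K$, such that the image of $p^bc_K$ in $H^1(G_{K,S_K},\TT\otimes A)$ comes from $H^1(G_{K,S_K},\TT\otimes A_0)$.
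\item[(ES4)] The coordinates of $c_F$ in a basis of $\bH^1$ are $O(\log^{h_N})$.
\end{itemize}
\end{defn}

Condition (ES1) accommodates all the usual normalizations of Euler factors. Condition (ES3) holds if the $c_K$ are distributions of a fixed order whose norms are bounded independently of $K$.

\begin{theorem}\label{thm:ES}
Theorem \ref{thm:C} holds.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:div} in Appendix \ref{app:ES}, the module $\fX$ is torsion and $c_F=u\,\iota_N(y)$, where $y$ generates $\fK$ and $u\in\cH$. Since $c_F\ne0$, the element $u$ is unique. In a basis of $\bH^1$, each coordinate of $\iota_N(y)$ has the form $\cL_N(z)$ with $z\in\bigwedge^{d-1}\bH^1_p$, and one of them is non-zero. By (ES4) and Corollary \ref{cor:bounded}, $u\in\Lambda$. Put $\fc=uy$.

Complete $\nu_1,\dots,\nu_{d-1}$ by $\nu_d$ to a basis of $(D/N')^*$, and use $\nu_d$ to trivialize $N/N'$. Expansion along the last row gives
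\begin{equation}\label{eq:laplace}
\cL_{N'}(\fc)=\nu_d\,\cL(\iota_N\fc)=\nu_d\,\cL(c_F).
\end{equation}
The last assertion now follows from Lemma \ref{lem:refined}.
\end{proof}

\subsection{Rankin--Selberg convolutions}\label{ss:RS}
Let $F=\QQ$ and keep the hypotheses of Theorem \ref{thm:D}. Let $V_i$ be the representation of $f_i$ on which arithmetic Frobenius at $q$ has trace $a_q(f_i)$, and put $V=V_1\otimes V_2$. Its Hodge--Tate weights are $0$, $k_2-1$, $k_1-1$ and $k_1+k_2-2$. We have $d=2$, and (R2) gives (H.$\vp$).

Order the roots so that $v_p(\alpha_i)\le v_p(\beta_i)$. Let $D_i=\mathbb D_{\rm cris}(V_i)$, and let $D_i^+$ be its $\beta_i^{-1}$-eigenline. Put
\[
N'=D_1^+\otimes D_2\ \subset\ N=D_1^+\otimes D_2+D_1\otimes D_2^+ .
\]
Then $N$ has codimension one and $h_N=v_p(\alpha_1\alpha_2)$. If $k_i\ge2$ then $v_p(\beta_i)>0$, so weak admissibility gives $D_i^+\ne\Fil^0D_i$. If $k_2=1$ then $\Fil^0D_2=D_2$. In either case $N+\Fil^0D=D$. The critical integers are those with $k_2-1\le j\le k_1-2$, and for these $\Fil^{-j}D=\Fil^0D_1\otimes D_2$. Hence $N'$ is a refinement.

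\begin{lemma}\label{lem:image}
The representation $V$ satisfies \textup{(H.Im)}.
\end{lemma}
\begin{proof}
Since $f_1$ is not of CM type, the Zariski closure of the image of $G_\QQ$ in $\mathrm{GL}(V_1)$ contains $\mathrm{SL}_2$, by Ribet's theorem. In particular $\ad^0V_1$ is irreducible. It is not isomorphic to $\ad^0V_2$ on any open subgroup, because the Hodge--Tate weights differ. So $\mathrm{End}\,V=(1\oplus\ad^0V_1)\otimes(1\oplus\ad^0V_2)$ has a one-dimensional space of invariants. As $V$ is semisimple, it is absolutely irreducible.

Let $\mathbb G\subset\mathrm{SL}_2\times\mathrm{SL}_2$ be the derived group of the identity component of the Zariski closure of the joint image. It surjects onto the first factor, and by the previous paragraph it is not the graph of an automorphism. So it contains $\mathrm{SL}_2\times1$. The commutator subgroup of $G_{\QQ(\mu_{p^\infty})}$ contains the second derived subgroup of $G_\QQ$, so the Zariski closure of its image contains $\mathbb G$. This completes (i). It also gives (ii), because $\det(\sigma-1\mid V)$ is non-zero at $\sigma=(-1,1)\in\mathbb G$.

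A pairing as in (iii) would make an odd character a quotient of
\[
\Sym^2V=(\Sym^2V_1\otimes\Sym^2V_2)\oplus(\det V_1\otimes\det V_2).
\]
The second summand is even. If the first had a one-dimensional quotient, $\Sym^2V_2$ would be a twist of the irreducible representation $\Sym^2V_1$. This is impossible, since the gaps between their Hodge--Tate weights differ.
\end{proof}

The geometric input is the following known result. It uses the $p$-stabilizations $\alpha_1,\alpha_2$, which are regular by (R1) and have non-critical slope in weights at least two.

\begin{theorem}[Loeffler--Zerbes \cite{LZ16}, Loeffler \cite{Loe}]\label{thm:LZ}
Let $c>1$ be prime to $6p$ and to the levels. The corestrictions of the Beilinson--Flach classes attached to $(\alpha_1,\alpha_2,c)$ form a tempered Euler system for $N$. If $\mathrm{BF}_c$ is its class over $\QQ$, then the image of $\cL(\mathrm{BF}_c)$ in $\cH\otimes N/N'$ is, up to $\Lambda^\times$,
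\[
e_c\cdot\ell_0\cdots\ell_{k_2-2}\cdot L_p^{\rm geom},\qquad e_c=c^2-c^{4-k_1-k_2}(\varepsilon_1\varepsilon_2)(c)^{-1}[c]^2 .
\]
Here $[c]\in G_\infty$ satisfies $\chi([c])=c$, and $L_p^{\rm geom}\in\cH$ does not depend on $c$. For critical $j$ and $\theta$ of conductor $p^n$ with $\chi^j\theta|_\Delta=\eta$,
\[
L_p^{\rm geom}(\chi^j\theta)=\pm\,\mathcal E(j,\theta)\,\frac{j!\,(j+1-k_2)!\;L(f_1,f_2,\theta^{-1},1+j)}{(2\pi)^{2j}\pi^{3-k_2}\langle f_1,f_1\rangle},
\]
where the sign depends only on $j$ and $\eta$, and
\[
\mathcal E(j,\theta)=\begin{cases}\prod_{x\in\{\alpha_2,\beta_2\}}\big(1-\frac{p^j}{\alpha_1x}\big)\big(1-\frac{\beta_1x}{p^{1+j}}\big)&\text{if }n=0,\\[3pt] \tau(\theta)^2\big(p^{2j}/(\alpha_1^2\alpha_2\beta_2)\big)^n&\text{if }n\ge1.\end{cases}
\]
\end{theorem}

The classes are distributions of order $v_p(\alpha_1\alpha_2)$, constructed in \cite[Theorem 5.4.2]{LZ16}; weight one is treated in \cite[\S7.2]{LZ16}. For the norm relations, and the bound on the norms independent of the tame level, see \cite[\S8.1]{LZ16}. The local condition (ES2) and the reciprocity law are \cite[Theorems 7.1.2 and 7.1.5]{LZ16}. That law is stated for the regulator of the rank-one subquotient corresponding to $N/N'$, twisted to have Hodge--Tate weight $0$. Undoing the twist produces the factor $\ell_0\cdots\ell_{k_2-2}$, as in \cite[\S3]{BLLV}. The interpolation formula is \cite[Proposition 2.10 and Theorem 6.3]{Loe}, with a non-zero constant absorbed into $L_p^{\rm geom}$. It involves the imprimitive $L$-function, which equals the primitive one because the levels are coprime.

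\begin{proof}[Proof of Theorem \ref{thm:D}]
Put $L=\ell_0\cdots\ell_{k_2-2}L_p^{\rm geom}$. At $\chi^j\theta$ the product of the $\ell_i$ equals $j!/(j+1-k_2)!$. The eigenvalues of $\vp$ on $D/N'$ are $(\alpha_1\alpha_2)^{-1}$ and $(\alpha_1\beta_2)^{-1}$. Using $\tau(\theta)\tau(\theta^{-1})=\pm p^n$ when $n\ge1$, and the Euler factor at $p$ when $n=0$, we find
\[
\det(\Psi_{j,\theta}\mid D/N')\,L_{\{p\}}(\cM,\theta^{-1},1+j)=j!^2\,\mathcal E(j,\theta)\,L(f_1,f_2,\theta^{-1},1+j).
\]
The space $\Fil^{-j}D$ is the same for all critical $j$. Take $\omega_j=\omega$ independent of $j$, and scale $\nu_2$ so that $(\nu_1\wedge\nu_2)(\omega)=1$. Then $L$ is an $N'$-refined $p$-adic $L$-function for the stated periods.

Let $J$ be the ideal of those $e\in\Lambda$ for which $eL\in\cL_{N'}(\fK)$. We claim that $e_c\in J$ for each $c$. If $\mathrm{BF}_c=0$, then $e_cL=0$. Otherwise Lemma \ref{lem:image} allows us to apply Theorem \ref{thm:C}, and the claim follows from \eqref{eq:laplace} and Theorem \ref{thm:LZ}.

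At a common zero $\kappa$ of all the $e_c$ we would have $\kappa^2=\chi^{k_1+k_2-2}\varepsilon_1\varepsilon_2$. As $\varepsilon_1\varepsilon_2$ has conductor prime to $p$, this forces $\varepsilon_1\varepsilon_2=1$ and $\eta^2=\chi^{k_1+k_2-2}|_\Delta$, contrary to (R2). So $J=\Lambda$, and $L=\cL_{N'}(\fc)$ for some $\fc\in\fK$. Lemma \ref{lem:refined} gives (Rec), and Proposition \ref{prop:MC} gives the containments.
\end{proof}

\begin{remark}
If the levels are not coprime, the same proof applies with the imprimitive Rankin--Selberg $L$-function. If $k_1-k_2\ge2$, the critical point $k_1-1$ lies on or beyond the edge of the critical strip. The $L$-values there are non-zero by Shahidi's theorem, so $\fc\ne0$.
\end{remark}

\appendix

\section{Linear algebra}

For a $\delta\times(\delta+1)$ matrix $B$, let $B^\natural$ be the column vector of its signed maximal minors. Then $BB^\natural=0$, and the submodule spanned by $B^\natural$ does not depend on the choice of bases. Smith normal form gives:

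\begin{lemma}\label{lem:smith}
Over a principal ideal domain, $B^\natural\neq0$ if and only if $\coker B$ is torsion. In that case $B^\natural$ spans $\Char(\coker B)\cdot\ker B$.\qed
\end{lemma}

\begin{lemma}\label{lem:generic}
Let $A'=E[t,Y_1,\dots,Y_r]/(t^m,(Y)^{2m+1})$. Let $B$ be a $\delta\times(\delta+1)$ matrix over $A'$ with $B\equiv\beta=\sum_iY_i\beta_i$ modulo $(t,(Y)^2)$, where the $\beta_i$ are matrices over $E$. Suppose the maximal minors of $\beta$ have no common factor in $E[Y]$. Then every element of $\ker B$ is congruent modulo $(Y)$ to a multiple of $B^\natural$.
\end{lemma}
\begin{proof}
Since $E[Y]$ is factorial, $\beta^\natural$ generates the kernel of $\beta$ over $E[Y]$, and hence over $E[t,Y]/(t^m)$. Give $t$ degree $2$ and each $Y_i$ degree $1$. The last ring agrees with $A'$ in degrees at most $2m$. The lowest homogeneous parts of $B$ and $B^\natural$ are $\beta$ and $\beta^\natural$.

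Let $x\in\ker B$ have lowest part $x_n$, of degree $n<2m$. Then $\beta x_n=0$, so $x_n=u\beta^\natural$ with $u$ homogeneous. The vector $x-uB^\natural$ lies in $\ker B$ and has only terms of degree greater than $n$. Repeating this, we reach a vector all of whose terms have degree at least $2m$. Such a vector vanishes modulo $(Y)$.
\end{proof}

\section{A divisibility for unbounded Euler systems}\label{app:ES}

\begin{theorem}\label{thm:div}
Assume \textup{(H.Im)}. Let $N=\bigoplus_\fp N_\fp$ be $\vp$-stable of codimension $d-1$, with $N+\Fil^0D=D$. Let $(c_K)$ satisfy \textup{(ES1)--(ES3)}, with $c_F\ne0$. Then $\fX$ is torsion and $c_F\in\cH\cdot\iota_N(\fK)$.
\end{theorem}

A meromorphic function without poles lies in $\cH$. It is therefore enough to prove the theorem with $\cH$ replaced by its completed local ring $R$ at an arbitrary point $\kappa$. Enlarge $E$ so that $R=E[[t]]$ with $t=\gamma-\kappa(\gamma)$. Enlarge $S$ so that the ring $\cO_{F,S}$ of $S$-integers is principal. Put $W=V(\kappa^{-1})$ and $W'=W^*(1)$. Archimedean places play no role in the local terms below, since $p$ is odd.

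\subsection{The Selmer complex}
By Lemma \ref{lem:surj}, the regulator induces a surjection $\lambda:R\otimes\bH^1_p\to R\otimes D/N=R^{d-1}$. Its kernel $Z$ is a free direct summand of rank $g-d+1$, and we lift a basis of $Z$ to cocycles. Let $C_R$ be the Selmer complex \cite{Nek} formed from $R\otimes C(G_{F,S},\TT)$, with local condition $Z[-1]$ at $p$ and $R\otimes C(G_v/I_v,\TT^{I_v})$ at the other primes $v\in S$. Here $C(-,-)$ denotes continuous cochains.

Local Iwasawa classes away from $p$ are unramified. The long exact sequence of the cone therefore gives
\begin{equation}\label{eq:selmer}
0\to H^1(C_R)\to R\otimes\bH^1\xrightarrow{\ \lambda\ }R^{d-1}\to H^2(C_R)\to R\otimes\fX\to0 .
\end{equation}
By (ES2), $c_F\in H^1(C_R)$.

The quotient $C_R/t^m$ is the corresponding Selmer complex of $\TT\otimes R/t^m$. Each of its local conditions is an isomorphism on $H^0$, is injective on $H^1$, and has no higher cohomology. So its $H^1$ is a subspace of the global $H^1$. For $m=1$ we call this subspace $\Sel\subset H^1(G_{F,S},W)$. Let $\Sel'\subset H^1(G_{F,S},W')$ be the Selmer group for the orthogonal conditions, and put $\delta=\dim\Sel'$.

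Neither $W$ nor $W'$ has invariants. Poitou--Tate duality shows that $C_R/t$ has cohomology only in degrees $1$ and $2$, with $\dim H^2=\delta$. The Euler characteristic formula gives $\dim\Sel-\delta=(g-d+1)-(g-d)=1$. Hence $C_R$ has a minimal model $B:R^{\delta+1}\to R^\delta$ in degrees $1$ and $2$. We shall prove:

\begin{proposition}\label{prop:key}
For every $m\ge1$, the vector $c_F\in\ker B$ is congruent modulo $t^m$ to a multiple of $B^\natural$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:div}, granting Proposition \ref{prop:key}]
Submodules of $R^{\delta+1}$ are closed, so $c_F\in RB^\natural$. In particular $B^\natural\ne0$ and $H^2(C_R)$ is torsion. By \eqref{eq:selmer}, $\fX$ is torsion and $\bH^1$ has rank $d$. Apply Lemma \ref{lem:smith} first to $B$ and then to the matrix of $\lambda$ in \eqref{eq:selmer}. This gives
\[
RB^\natural=\Char(\fX)\Char(\coker\lambda)\,H^1(C_R)=R\cdot\iota_N(\fK).\qedhere
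\]
\end{proof}

The proposition is trivial if $\delta=0$, so we assume $\delta\ge1$.

\subsection{Tame height pairings}
Represent the elements of $\Sel$ and $\Sel'$ by cocycles on $G_{F,S}$, in a linear way. For $x\in\Sel$ and $z\in\Sel'$, the class of $x\cup z$ in $H^2(G_{F,S},E(1))$ has all local invariants zero, so it vanishes. Choose cochains $w_{x,z}$, bilinear in $(x,z)$, with $\partial w_{x,z}=x\cup z$. Explicitly,
\begin{equation}\label{eq:w}
w_{x,z}(\sigma\sigma')=w_{x,z}(\sigma)+\sigma w_{x,z}(\sigma')-\langle x(\sigma),\sigma z(\sigma')\rangle .
\end{equation}
Let $\Sigma$ be the set of elements described in (H.Im)(ii), and fix a basis of $E(1)$. For $\sigma\in\Sigma$ define a bilinear form on $\Sel\times\Sel'$ by
\[
b_\sigma(x,z)=\big\langle(\sigma-1)^{-1}x(\sigma),z(\sigma)\big\rangle-w_{x,z}(\sigma).
\]

\begin{lemma}\label{lem:heights}
There are $\sigma_1,\dots,\sigma_r\in\Sigma$ such that the maximal minors of the matrix of $\sum_iY_ib_{\sigma_i}$ have no common factor.
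\end{lemma}
\begin{proof}
Let $L$ be the field cut out by $V\oplus E(1)$. The Lie algebra $\mathfrak g$ of $\Gal(L/F)$ is reductive. By (H.Im)(i) it acts semisimply and without invariants on $W$ and $W'$. Their $\mathfrak g$-cohomology therefore vanishes, and Lazard's theorem gives $H^1(L/F,W)=H^1(L/F,W')=0$. Thus restriction to $G_L$ is injective on $H^1(F,W)$ and on $H^1(F,W')$.

Let $\tau_1,\tau_2\in G_L$ have commutator $\tau$, and let $\sigma\in\Sigma$. Then $\tau\sigma\in\Sigma$ and $x(\tau)=z(\tau)=0$. From \eqref{eq:w} we get
\begin{equation}\label{eq:comm}
(b_{\tau\sigma}-b_\sigma)(x,z)=-w_{x,z}(\tau)=\langle x(\tau_1),z(\tau_2)\rangle-\langle x(\tau_2),z(\tau_1)\rangle .
\end{equation}
Let $\mathcal B$ be the $E$-span of all the forms $b_\sigma$.

Suppose first that $W\not\cong W'$. Evaluation maps $G_L$ to $\Hom(\Sel,W)\oplus\Hom(\Sel',W')$, and the span of the image is $G_F$-stable. If this span were proper, Schur's lemma would produce a non-zero class vanishing on $G_L$. So it is the whole space. The right side of \eqref{eq:comm} is bilinear in the images of $\tau_1$ and $\tau_2$, and hence $\mathcal B$ contains every bilinear form.

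Suppose next that $W\cong W'$, and identify them. The resulting pairing on $W$ is alternating, by (H.Im)(iii). Put $U=\Sel+\Sel'$. As before, the image of $G_L$ spans $\Hom(U,W)$. Choose $v_1,v_2\in W$ with $\langle v_1,v_2\rangle=1$, and let $a_1,a_2\in U^*$. Substituting $a_1v_1$ and $a_2v_2$ in \eqref{eq:comm} gives the form $a_1(x)a_2(z)+a_2(x)a_1(z)$. So $\mathcal B$ contains the restriction of every symmetric form on $U$.

Choose bases $x_1,\dots,x_{\delta+1}$ of $\Sel$ and $z_1,\dots,z_\delta$ of $\Sel'$. In the second case let both begin with the same basis of $\Sel\cap\Sel'$. In either case $\mathcal B$ contains every form whose value at $(x_i,z_k)$ depends only on $i+k$. Consider the plane of forms taking the value $y_1$ when $i+k=\delta+1$, the value $y_2$ when $i+k=\delta+2$, and $0$ otherwise. Two of the maximal minors on this plane are $\pm y_1^\delta$ and $\pm y_2^\delta$. A common factor of the minors on $\mathcal B$ is homogeneous, and its restriction to the plane divides both of these, so it is constant. It now suffices to choose the $\sigma_i$ so that the $b_{\sigma_i}$ form a basis of $\mathcal B$.
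\end{proof}

\subsection{Auxiliary primes}
Each $\sigma_i$ fixes every abelian extension of $F(\mu_{p^\infty})$. By Chebotarev's theorem we can choose, for each $n\ge1$, distinct primes $\fq_{n,1},\dots,\fq_{n,r}\notin S$, and places above them, with two properties:
\begin{itemize}
\item $\fq_{n,i}$ splits completely in $F\big(\mu_{p^n},(\cO_{F,S}^\times)^{1/p^n}\big)$;
\item $\Fr_{\fq_{n,i}}$ tends to $\sigma_i$ in $G_{F,S}$ as $n\to\infty$.
\end{itemize}
Since $\cO_{F,S}$ is principal, the maximal abelian extension of $F$ of modulus $\fq$ in which $S$ splits has group $(\cO_F/\fq)^\times/\cO_{F,S}^\times$. We thus obtain characters $\psi_{n,i}:G_F\to\ZZ/p^n$ that are surjective on inertia at $\fq_{n,i}$, unramified elsewhere, and trivial on the decomposition groups at $S$. Let $K_n$ be the field they cut out, and put $G_n=G_{F,S_{K_n}}$.

Fix $m$. Let $A=R/t^m$ and $A'=A[Y_1,\dots,Y_r]/(Y)^{2m+1}$. Let $A_0$ be as in (ES3), and put $A_0'=A_0[Y]/(Y)^{2m+1}$. Given a finitely generated $A'$-module $P$, choose an $A_0'$-stable lattice $P_0$. For fixed $a$ and large $n$, let $G_n$ act on $\TT\otimes_{\Lambda_\cO}P_0/p^a$ by its action on $\TT$, twisted by $\prod_i(1+Y_i)^{\psi_{n,i}}$. Fix a non-principal ultrafilter $\mathcal U$ on the set of indices $n$, and define
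\[
\hC(G_\bullet,P)=E\otimes_\cO\varprojlim_a\ \prod_{\mathcal U}C\big(G_n,\TT\otimes P_0/p^a\big),
\]
where $\prod_{\mathcal U}$ is the ultraproduct. This does not depend on $P_0$. It is an exact $A'$-linear functor of $P$, because the transition maps are surjective.

We make the same construction for the decomposition groups at $v\in S$ and at $\fq_{\bullet,i}$, and also with coefficients in $W'$, $E(1)$ and $E$. For fixed $a$, the cohomology groups involved have order bounded independently of $n$, since the number of auxiliary primes is fixed. So cohomology commutes with these limits. Cup products, local invariants and the global reciprocity law pass to the limit, and the $\psi_{n,i}$ define $1$-cocycles $\psi_i$ with values in $E$. We record two further properties.
\begin{itemize}
\item[(P1)] At $v\in S$ the twist is trivial, and the diagonal map from $C(F_v,\TT\otimes P)$ to the limit complex is a quasi-isomorphism.
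\item[(P2)] The limit complex of $W$ at $\fq_{\bullet,i}$ is acyclic. If the $Y_i$ kill $P$, then inflation $C(G_{F,S},\TT\otimes P)\to\hC(G_\bullet,P)$ is a quasi-isomorphism.
\end{itemize}
For (P2), reduce by d\'evissage to $P=E$. The local cohomology at $\fq=\fq_{n,i}$, and the local terms of the Gysin sequence, are built from the kernels and cokernels of $\Fr_\fq-1$ and $\mathrm N\fq^{-1}\Fr_\fq-1$. Modulo $p^a$ and for large $n$, both operators equal $\sigma_i-1$. These groups are thus killed by $\det(\sigma_i-1\mid T)^2$, which is non-zero and independent of $a$.

Let $\hC(P)$ be the Selmer complex formed from $\hC(G_\bullet,P)$ and the limit complexes at $S$. We use the local conditions of $C_R$ tensored with $P$, and impose no condition at the auxiliary primes. This functor is again exact. Hence $\hC(P)=\hC(A')\otimes_{A'}P$, and the terms of $\hC(A')$ are flat, so free, over the Artinian local ring $A'$. By (P1) and (P2), $\hC(A)\simeq C_R/t^m$. It follows that $\hC(A')$ has a minimal model
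\[
B':(A')^{\delta+1}\to(A')^\delta .
\]
Minimal models are unique up to isomorphism, so we may arrange that $B'$ reduces modulo $(Y)$ to $B\bmod t^m$.

\begin{lemma}\label{lem:lift}
The vector $c_F\bmod t^m$ is the reduction modulo $(Y)$ of an element of $\ker B'$.
\end{lemma}
\begin{proof}
Put $\Delta_n=\Gal(K_n/F)$. By (ES3) and Shapiro's lemma, the image of $p^bc_{K_n}$ is represented by a class $c_n\in H^1(G_n,\TT\otimes A_0[\Delta_n])$. For fixed $a$ and large $n$, the characters $\psi_{n,i}$ make $\TT\otimes A_0'/p^a$ a quotient of $\TT\otimes A_0[\Delta_n]$. The $c_n$ therefore define a class $c_\infty\in H^1(\hC(G_\bullet,A'))$.

For $v\in S$, let $Z_v^0\subset H^1(F_v,\TT\otimes A_0)$ be the preimage of the local condition for $\TT\otimes A$. The localization of $c_n$ lies in $Z_v^0\otimes\cO[\Delta_n]$. This follows from (ES2) if $v\mid p$, and from the unramifiedness of Iwasawa classes otherwise. As $Z_v^0$ is closed and independent of $n$, the class $c_\infty$ satisfies the local conditions for $A'$. It thus lifts to $H^1(\hC(A'))=\ker B'$.

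Let $c_0\in H^1(G_{F,S},\TT\otimes A_0)$ represent $p^bc_F$. By (ES1), the augmentation of $c_n$ differs from $u_{K_n}\prod_iP_{\fq_{n,i}}\cdot c_0$ by a torsion element of $H^1(G_n,\TT\otimes A_0)$. The torsion subgroup is $H^0(F,\TT\otimes A/A_0)$, which is finite and independent of $n$. Along $\mathcal U$, the elements $u_{K_n}$ converge to a unit of $A_0$, and $P_{\fq_{n,i}}$ converges to $\det(1-\sigma_i\mid T)\ne0$. So $c_\infty$ reduces modulo $(Y)$ to $c_F$ times a unit of $A$. Since $H^1(C_R/t^m)$ injects into global cohomology, the lemma follows.
\end{proof}

\subsection{The linear term}
Write $B'\equiv\sum_iY_i\beta_i$ modulo $(t,(Y)^2)$. The $\beta_i$ are linear maps $\Sel\to H^2(C_R/t)$.

\begin{lemma}\label{lem:bockstein}
There are $\epsilon_1,\dots,\epsilon_r\in E^\times$ with the following property. If $x_1,\dots,x_r\in\Sel$ satisfy $\sum_i\beta_i(x_i)=0$, then $\sum_i\epsilon_ib_{\sigma_i}(x_i,z)=0$ for all $z\in\Sel'$.
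\end{lemma}
\begin{proof}
Let $P$ be the $A'$-module with $E$-basis $e_0,e_1,\dots,e_r$ in which $Y_ie_i=e_0$, and all other products of $t,Y_1,\dots,Y_r$ with basis vectors vanish. The hypothesis says that $\sum_ix_ie_i$ lifts to $H^1(\hC(P))$. So there is a global $1$-cochain $\xi$ in the limit complex of $W$ with
\[
\partial\xi=-\sum_i\psi_i\cup x_i .
\]
At each $v\in S$, where the $\psi_i$ vanish, $\xi$ is a cocycle whose class satisfies the local condition. Put $w_i=w_{x_i,z}$. Then
\[
\zeta=\xi\cup z-\sum_i\psi_i\cup w_i
\]
is a $2$-cocycle with values in $E(1)$. Its invariants at $S$ vanish, because the local conditions for $W$ and $W'$ are orthogonal.

Now restrict to the decomposition groups at $\fq_{\bullet,k}$. By (P2) we have $x_i=\partial a_i$ there, with $a_i\in W$. Evaluating at Frobenius gives $a_i=(\sigma_k-1)^{-1}x_i(\sigma_k)$. The cochain $\xi-\sum_i\psi_i\cup a_i$ is a cocycle, hence a coboundary by (P2). So $\zeta$ is locally cohomologous to
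\[
\sum_i\psi_i\cup(a_i\cup z-w_i).
\]
Each $a_i\cup z-w_i$ is an unramified cocycle with values in $E(1)$. For $i\ne k$ the cocycle $\psi_i$ is also unramified, so that term has invariant zero. The character $\psi_{n,k}$ is surjective on inertia. By local class field theory, the term $i=k$ therefore has invariant $\epsilon_k$ times the value of $a_k\cup z-w_k$ at Frobenius. Here $\epsilon_k\ne0$ depends only on $\psi_k$ and on the chosen basis of $E(1)$. The value at Frobenius is $b_{\sigma_k}(x_k,z)$. The lemma follows because the invariants of $\zeta$ sum to zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
By Lemma \ref{lem:bockstein} there is a linear map $\Phi:H^2(C_R/t)\to(\Sel')^*$ with $\epsilon_ib_{\sigma_i}=\Phi\circ\beta_i$ for all $i$. Both spaces have dimension $\delta$. So the maximal minors of $\sum_i\epsilon_iY_ib_{\sigma_i}$ are $\det\Phi$ times those of $\sum_iY_i\beta_i$. By Lemma \ref{lem:heights}, the latter have no common factor. Lemma \ref{lem:generic}, applied to $B'$ and to the vector supplied by Lemma \ref{lem:lift}, shows that $c_F$ is a multiple of $B^\natural$ modulo $t^m$.
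\end{proof}

\end{document}
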